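\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\dist}{dist}

\title{Antiproximinal convex bodies without $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed subset of a Banach space is \emph{antiproximinal} if no point outside it has a nearest point in it. Edelstein and Thompson found a bounded antiproximinal convex body in $c_0$ in 1972, and the examples known to us since then all lie in spaces containing~$c_0$. We show that $c_0$ is not needed. Every non-zero real Banach space without $c_0$ is $1$-complemented in a Banach space $X$ of the same density, again without $c_0$, which contains a bounded symmetric antiproximinal convex body. In fact, there is a contraction $A$ on $X$ such that no non-zero functional attains its supremum on two of the bodies
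\[
   (I+tA)B_X\qquad(|t|\le\tfrac14).
\]
In the separable case, the norm and the bodies may be taken smooth and strictly convex. In one instance of the construction, $X$ has a monotone basis and every functional on $X$ is a sum of three norm-attaining functionals, although two do not suffice. This settles in the negative the question of whether a Banach space with a pair of antiproximinal norms must contain~$c_0$.
\end{abstract}

\maketitle

\section{Introduction}

In a reflexive Banach space, every point has a nearest point in every non-empty closed convex set. Without reflexivity this may fail completely. By James' theorem, a non-reflexive space carries a functional that does not attain its norm, and no point off its kernel has a nearest point in that kernel. Klee \cite{Klee} singled out the class of spaces in which the same happens for a \emph{bounded} closed convex set. Such sets are much harder to find: by the Bishop--Phelps theorem they have plenty of support functionals, and none of these may attain its norm.

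\begin{definition}
A non-empty, closed, proper subset $C$ of a Banach space $X$ is \emph{antiproximinal} if no point of $X\setminus C$ has a nearest point in $C$. Two equivalent norms on $X$ form an \emph{antiproximinal pair} if the closed unit ball of each is antiproximinal with respect to the other.
\end{definition}

By a \emph{body} we mean a bounded closed convex set with non-empty interior. The following criterion goes back to \cite{ET}; we include the short proof.

\begin{lemma}\label{lem:criterion}
A body $C\subset X$ is antiproximinal if and only if no non-zero functional attains its supremum on both $C$ and $B_X$. In that case, no point of $X$ has a farthest point in $C$, and the set $B_X+C$ is open.
\end{lemma}

\begin{proof}
If $c\in C$ is nearest to $x\notin C$, then a functional separating $C$ from the open ball of radius $\|x-c\|$ about $x$ attains its supremum on both $C$ and $B_X$. Conversely, if $f\ne0$ attains these suprema at $c$ and $u$, respectively, then $c+u\notin C$ and $c$ is nearest to $c+u$.

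If $c\in C$ is farthest from $x$, then a functional norming $c-x$ attains both suprema. So does a functional supporting the convex set $B_X+C$ at one of its non-interior points.
\end{proof}

Thus two equivalent norms form an antiproximinal pair precisely when zero is the only functional that attains both of them.\smallskip

The first antiproximinal body was constructed by Edelstein and Thompson \cite{ET}, as the image of the unit ball of $c_0$ under an automorphism. Further examples in spaces of convergent sequences and of continuous functions are due to Cobza\c{s}, Fonf \cite{Fonf}, and Balaganski\u{\i} \cite{Bal}, who treated all infinite-dimensional $C(K)$-spaces; see the survey \cite{Cobzas}. Borwein, Jim\'enez-Sevilla, and Moreno \cite{BJM} proved that every separable Banach space containing $c_0$ has an antiproximinal pair of norms.

In the other direction, there are no antiproximinal bodies in spaces with the Radon--Nikod\'ym property, since there the support functionals of every body form a residual set \cite{Bourgain}. More generally, there are no antiproximinal pairs in spaces with the convex point of continuity property \cite{BJM}. Both properties exclude $c_0$, and, to our knowledge, every example found so far lies in a space that contains~$c_0$. These results leave open the question of whether, among separable spaces, antiproximinal pairs characterise the presence of~$c_0$. Our main theorem shows that they do not.

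\begin{mainth}\label{ThA}
Let $Y$ be a non-zero real Banach space containing no isomorphic copy of~$c_0$. Then there are a Banach space $X$ and an operator $A\colon X\to X$ with $\|A\|\le1$ such that
\begin{enumerate}
\item[(i)] $X$ has the same density as $Y$ and contains $Y$ isometrically as a $1$-complemented subspace;
\item[(ii)] $X$ contains no isomorphic copy of $c_0$;
\item[(iii)] every non-zero $g\in X^*$ attains its supremum on at most one of the symmetric bodies
\[
   C_t=(I+tA)B_X\qquad(|t|\le\tfrac14).
\]
\end{enumerate}
\end{mainth}

Since $C_0=B_X$, Lemma~\ref{lem:criterion} gives the following at once.

\begin{corollary}\label{cor:body}
There is a separable Banach space $X$ without $c_0$ that contains a symmetric antiproximinal body $C$. No point of $X$ has a farthest point in $C$, and $B_X+C$ is open.
\end{corollary}

We do not obtain a description of Klee's class. However, no other single space can take over the role of $c_0$ in such a description.

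\begin{corollary}
There is no Banach space $Z$ such that a separable Banach space has an antiproximinal pair of norms if and only if it contains an isomorphic copy of~$Z$.
\end{corollary}

\begin{proof}
Such a space would embed both into $c_0$ and into the space $X$ of Corollary~\ref{cor:body}. Every infinite-dimensional closed subspace of $c_0$ contains a copy of $c_0$ \cite[Proposition~2.2.1]{AK}, so $Z$ would be finite-dimensional. Then $\ell_2$ would have an antiproximinal pair, contrary to its reflexivity.
\end{proof}

The example in $c_0$ works because the set $\NA(c_0)$ of norm-attaining functionals spans a small subspace of $\ell_1$, namely that of the finitely supported sequences. Smallness of this span is also the hypothesis under which Kadets, L\'opez, Mart\'{\i}n, and Werner \cite{KLMW} construct norms without proximinal subspaces of codimension two. Our example works for a different reason, as its norm-attaining functionals may span the whole dual.

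\begin{mainth}\label{ThB}
If $Y$ is the Euclidean plane, then the space $X$ in Theorem~\ref{ThA} may be chosen to have a monotone Schauder basis and to satisfy
\[
   \NA(X)+\NA(X)\ne X^*,\qquad \NA(X)+\NA(X)+\NA(X)=X^*.
\]
\end{mainth}

Finally, neither corners nor flat pieces of the unit sphere are essential.

\begin{mainth}\label{ThC}
If $Y$ is separable, then $X$ and $A$ in Theorem~\ref{ThA} may be chosen so that $X$ has an equivalent, G\^ateaux smooth, strictly convex norm whose unit ball $V$ has the following property: every non-zero $g\in X^*$ attains its supremum on at most one of the bodies $(I+tA)V$, $|t|\le\frac14$.
\end{mainth}

Let us outline the proof. For each pair of points $a,b$ in a net of the unit ball we adjoin a new vector, on which every functional attaining its norm near $a$ or near $b$ is forced to be non-negative. A perturbation of the identity, in the manner of \cite{ET}, then produces the bodies. The main point is to keep $c_0$ out. If three norming functionals have a small sum, then each of the points $a,b$ can prevent at most one of them from taking a prescribed sign on the new vector, so one of the three always remains free. This yields an inequality for triangles that fails in~$c_0$. The device of enlarging a space in stages, by coordinates indexed by data from the earlier stages, is familiar from the work of Bourgain and Delbaen \cite{BD}.

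\section{Preliminaries}

All Banach spaces are real. We write $B_X$ for the closed unit ball of $X$. A functional $f\in X^*$ \emph{attains its norm at} $x\in B_X$ if $f(x)=\|f\|$, and $\NA(X)$ is the set of functionals that do so at some point. A set $K\subset B_{X^*}$ is \emph{norming} if $\|x\|=\sup_{f\in K}f(x)$ for every $x\in X$. The unit vectors of $\ell_1(\Gamma)$ are denoted by $e_\gamma$ $(\gamma\in\Gamma)$. A series $\sum_k x_k$ is \emph{weakly unconditionally Cauchy} if $\sum_k|f(x_k)|<\infty$ for every $f\in X^*$.

We shall use two classical results.

\begin{theorem}[James \cite{James}]\label{thm:James}
If a Banach space contains an isomorphic copy of $c_0$, then for every $\lambda\in(0,1)$ it contains a sequence $(x_k)$ such that
\begin{equation}\label{eq:James}
   \lambda\max_k|t_k|\le\Big\|\sum_k t_kx_k\Big\|\le\max_k|t_k|
\end{equation}
for all finitely supported scalar sequences $(t_k)$.
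\end{theorem}

\begin{theorem}[Bessaga and Pe{\l}czy\'nski \cite{BP}]\label{thm:BP}
A Banach space contains no isomorphic copy of $c_0$ if and only if every weakly unconditionally Cauchy series in it converges in norm.
\end{theorem}

In particular, a direct sum of finitely many spaces without $c_0$ contains no copy of~$c_0$. Recall that $\ell_1(\Gamma)$ contains no copy of $c_0$, whatever the set~$\Gamma$.

\section{Proofs}

\subsection{The construction}

Fix a non-zero Banach space $Y$. We define recursively Banach spaces $E_0\subset E_1\subset\cdots$, norming sets $K_m\subset B_{E_m^*}$ containing $0$, and sets $D_0\subset D_1\subset\cdots$. Put
\[
   E_0=Y,\qquad K_0=B_{Y^*},\qquad D_0=\varnothing.
\]

Let $m\ge1$ and suppose that the objects with index $m-1$ have been defined. Choose a set $D_m$ with $D_{m-1}\subset D_m\subset B_{E_{m-1}}$ such that every point of $B_{E_{m-1}}$ lies within $\frac1{20}$ of a point of~$D_m$. We take $D_m$ finite if $E_{m-1}$ is finite-dimensional, and of cardinality at most the density of $E_{m-1}$ otherwise. Set
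\[
   \Gamma_m=\{m\}\times D_m\times D_m,\qquad E_m=E_{m-1}\oplus\ell_1(\Gamma_m).
\]
Let $K_m$ consist of those continuous linear functionals $f$ on this direct sum for which $f|_{E_{m-1}}\in K_{m-1}$ and, for every $\gamma=(m,a,b)\in\Gamma_m$, we have $|f(e_\gamma)|\le1$ and
\begin{equation}\label{eq:rule}
   f(w)f(e_\gamma)\ge0\quad\text{whenever } w\in\{a,b\}\text{ and }|f(w)|>\tfrac9{10}.
\end{equation}
The set $K_m$ is symmetric, as follows by induction. Equip $E_m$ with $\|x\|=\sup_{f\in K_m}f(x)$.

The extension by zero of any member of $K_{m-1}$ belongs to $K_m$. So does every functional that vanishes on $E_{m-1}$ and satisfies $|f(e_\gamma)|\le1$ for all $\gamma\in\Gamma_m$. Consequently,
\begin{equation}\label{eq:sum}
   \max\{\|x\|,\|u\|_1\}\le\|x+u\|\le\|x\|+\|u\|_1
   \qquad(x\in E_{m-1},\ u\in\ell_1(\Gamma_m)).
\end{equation}
Thus we have defined a complete norm on $E_m$, which agrees with the given norms on both summands. This completes the recursion.\smallskip

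Let $X$ be the completion of $\bigcup_mE_m$. By \eqref{eq:sum}, the natural projections
\[
   P_m\colon X\to E_m\quad(m\ge0),\qquad
   Q_m=P_m-P_{m-1}\colon X\to\ell_1(\Gamma_m)\quad(m\ge1)
\]
are contractive, and $P_mx\to x$ for every $x\in X$. Put
\[
   K=\{f\in X^*: f|_{E_m}\in K_m\text{ for every }m\ge0\}\subset B_{X^*}.
\]
Every sequence of functionals $f_m\in K_m$ extending one another defines an element of~$K$. In particular, $f\circ P_m\in K$ for $f\in K_m$, so $K$ is norming for~$X$.

Two further observations will be needed. First, a functional of norm at most $\frac9{10}$ satisfies \eqref{eq:rule} vacuously, and so, by induction,
\begin{equation}\label{eq:small}
   \tfrac9{10}B_{E_m^*}\subset K_m\qquad(m\ge0).
\end{equation}
Secondly, every $x\in B_X$ lies at distance less than $\frac1{10}$ from a point of $D=\bigcup_mD_m$, and for any $a,b\in D$ we have $(m,a,b)\in\Gamma_m$ for all sufficiently large~$m$.

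The next lemma transfers the rule \eqref{eq:rule} from $K$ to all norm-attaining functionals.

\begin{lemma}\label{lem:sign}
Let $f\in X^*$ attain its norm at $x\in B_X$, and let $\gamma=(m,a,b)\in\Gamma_m$. If $\|x-w\|<\frac1{10}$ for some $w\in\{a,b\}$, then $f(e_\gamma)\ge0$.
\end{lemma}

\begin{proof}
Put $\tau=\frac1{10}-\|x-w\|>0$ and take $\varphi\in K$. If $\varphi(w)>\frac9{10}$, then $\varphi(e_\gamma)\ge0$ by \eqref{eq:rule}, so $\varphi(x-\tau e_\gamma)\le\varphi(x)\le1$. Otherwise,
\[
   \varphi(x-\tau e_\gamma)\le\tfrac9{10}+\|x-w\|+\tau=1.
\]
As $K$ is norming, $\|x-\tau e_\gamma\|\le1$. Hence $f(x-\tau e_\gamma)\le\|f\|=f(x)$, that is, $f(e_\gamma)\ge0$.
\end{proof}

\subsection{Three functionals}

\begin{lemma}\label{lem:three}
Let $m\ge0$ and let $h\in X^*$ satisfy $\|h\|\le\frac45$. Suppose that $f_1,f_2,f_3\in K_m$ and $f_1+f_2+f_3=h|_{E_m}$. Then there are $\varphi_1,\varphi_2,\varphi_3\in K$ such that
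\[
   \varphi_j|_{E_m}=f_j\quad(j=1,2,3),\qquad \varphi_1+\varphi_2+\varphi_3=h.
\]
\end{lemma}

\begin{proof}
We extend the functionals one level at a time. Let $n>m$ and suppose that we have $\varphi_1,\varphi_2,\varphi_3\in K_{n-1}$ with sum $h|_{E_{n-1}}$.

Fix $\gamma=(n,a,b)\in\Gamma_n$ and choose $\sigma\in\{-1,1\}$ with $\sigma h(e_\gamma)\ge0$. For each $w\in\{a,b\}$, there is at most one index $j$ such that $\sigma\varphi_j(w)<-\frac9{10}$. Indeed, if there were two, then, as $\|w\|\le1$ and the remaining functional has norm at most one, we would have
\[
   \sigma h(w)<-\tfrac9{10}-\tfrac9{10}+1=-\tfrac45,
\]
contrary to $\|h\|\le\frac45$. The points $a$ and $b$ therefore exclude at most two of the three indices, and we may choose $j=j(\gamma)$ with
\[
   \sigma\varphi_j(a)\ge-\tfrac9{10}\qquad\text{and}\qquad\sigma\varphi_j(b)\ge-\tfrac9{10}.
\]
Define $\varphi_j(e_\gamma)=h(e_\gamma)$ and $\varphi_i(e_\gamma)=0$ for $i\ne j$.

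Condition \eqref{eq:rule} at $\gamma$ is trivial for $\varphi_i$ when $i\ne j$. If $w\in\{a,b\}$ and $|\varphi_j(w)|>\frac9{10}$, then the choice of $j$ gives $\sigma\varphi_j(w)>0$, whence
\[
   \varphi_j(w)\varphi_j(e_\gamma)=\sigma\varphi_j(w)\,|h(e_\gamma)|\ge0.
\]
All the new values have modulus at most one. Doing this for every $\gamma\in\Gamma_n$, we obtain extensions that belong to $K_n$ and have sum $h|_{E_n}$. The induction produces the required elements of~$K$.
\end{proof}

\begin{proposition}\label{prop:triangle}
For $m\ge0$, $z_1,z_2,z_3\in E_m$, and $y\in X$, we have
\begin{equation}\label{eq:triangle}
   \sum_{j=1}^3\|z_j+y\|\ \ge\ \frac9{20}\sum_{i<j}\|z_i-z_j\|+\frac45\dist(y,E_m).
\end{equation}
\end{proposition}

\begin{proof}
Reading indices modulo $3$, choose $g_j\in B_{E_m^*}$ with $g_j(z_j-z_{j+1})=\|z_j-z_{j+1}\|$, and put
\[
   f_j=\tfrac9{20}(g_j-g_{j-1})\qquad(j=1,2,3).
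\]
By \eqref{eq:small}, $f_j\in K_m$. Moreover, $f_1+f_2+f_3=0$ and
\[
   \sum_{j=1}^3f_j(z_j)=\frac9{20}\sum_{j=1}^3g_j(z_j-z_{j+1})=\frac9{20}\sum_{i<j}\|z_i-z_j\|.
\]
The Hahn--Banach theorem provides $h\in X^*$, vanishing on $E_m$, with $\|h\|\le\frac45$ and $h(y)=\frac45\dist(y,E_m)$. For the extensions $\varphi_j\in K$ given by Lemma~\ref{lem:three},
\[
   \sum_{j=1}^3\|z_j+y\|\ge\sum_{j=1}^3\varphi_j(z_j+y)=\sum_{j=1}^3f_j(z_j)+h(y),
\]
which is \eqref{eq:triangle}.
\end{proof}

\subsection{Proof of Theorem~\ref{ThA}}

\begin{proof}
Let $X$ be the space constructed above. Clause (i) follows from the choice of the sets $D_m$ and from $\|P_0\|=1$.\smallskip

For clause (ii), suppose that $X$ contains a copy of $c_0$. Take $(x_k)$ as in Theorem~\ref{thm:James}, with $\lambda=\frac{99}{100}$. The series $\sum_kx_k$ is weakly unconditionally Cauchy, and hence so is $\sum_kP_mx_k$ for each~$m$. By \eqref{eq:sum}, the space $E_m$ is isomorphic to $Y\oplus\ell_1(\Gamma_1)\oplus\cdots\oplus\ell_1(\Gamma_m)$, so it contains no copy of~$c_0$. Theorem~\ref{thm:BP} shows that $P_mx_k\to0$ as $k\to\infty$. The operator $I-P_m$ vanishes on $E_m$ and has norm at most two, so
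\begin{equation}\label{eq:far}
   \liminf_{k\to\infty}\dist(x_k,E_m)\ge\tfrac12\liminf_{k\to\infty}\|x_k-P_mx_k\|\ge\frac\lambda2 .
\end{equation}
Put
\[
   w_1=x_1+x_2,\qquad w_2=x_1-x_2,\qquad w_3=-x_1.
\]
By \eqref{eq:James}, $\|w_i-w_j\|\ge2\lambda$ for $i\ne j$, whereas $\|w_j+x_k\|\le1$ for all $j$ and all $k\ge3$. Apply \eqref{eq:triangle} with $z_j=P_mw_j$ and $y=x_k$, and let $k\to\infty$. By \eqref{eq:far},
\[
   3+\sum_{j=1}^3\|w_j-P_mw_j\|\ge\frac9{20}\sum_{i<j}\|P_mw_i-P_mw_j\|+\frac{2\lambda}5 .
\]
Letting $m\to\infty$, we obtain
\[
   3\ge\frac9{20}\cdot6\lambda+\frac{2\lambda}5=\frac{31}{10}\cdot\frac{99}{100}>3,
\]
a contradiction.\smallskip

For clause (iii), let $A_m\colon\ell_1(\Gamma_m)\to X$ be the contraction determined by $A_me_{(m,a,b)}=a$, and put
\[
   A=\sum_{m=1}^\infty2^{-m}A_mQ_m,\qquad T_t=I+tA\quad(|t|\le\tfrac14).
\]
Then $\|A\|\le1$, so each $T_t$ is an automorphism of $X$ and $C_t=T_tB_X$ is a symmetric body. For $g\in X^*$ and $\gamma=(m,a,b)\in\Gamma_m$,
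\begin{equation}\label{eq:difference}
   (T_t^*g)(e_\gamma)-(T_s^*g)(e_\gamma)=(t-s)2^{-m}g(a).
\end{equation}

Suppose that a functional $g$ with $\|g\|=1$ attains its supremum on both $C_s$ and $C_t$, where $s<t$. Then $T_s^*g$ attains its norm at some $x\in B_X$ and, by symmetry, $-T_t^*g$ attains its norm at some $y\in B_X$. As $\|T_s^*g\|\ge\frac34$,
\[
   g(x)=(T_s^*g)(x)-s\,g(Ax)\ge\tfrac34-\tfrac14=\tfrac12 .
\]
Choose $a,b\in D$ with $\|x-a\|<\frac1{10}$ and $\|y-b\|<\frac1{10}$, and then $m$ such that $\gamma=(m,a,b)\in\Gamma_m$. Lemma~\ref{lem:sign} gives
\[
   (T_s^*g)(e_\gamma)\ge0\qquad\text{and}\qquad(T_t^*g)(e_\gamma)\le0 .
\]
On the other hand, $g(a)>\frac12-\frac1{10}>0$, so the right-hand side of \eqref{eq:difference} is strictly positive. This contradiction proves clause (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{ThB}}

\begin{proof}
Carry out the construction with $Y=\ell_2^2$. All the sets $\Gamma_m$ are then finite. List an orthonormal basis of $Y$, followed by the vectors $e_\gamma$ for $\gamma$ in $\Gamma_1$, in $\Gamma_2$, and so on. The set $K_m$ is stable under replacing any of the values $f(e_\gamma)$, $\gamma\in\Gamma_m$, by zero. Together with the contractivity of the projections $P_m$, this shows that the list is a monotone basis of~$X$.

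Let $u_m$ be the functional on $\ell_1(\Gamma_m)$ that equals $1$ at every $e_\gamma$, and put
\[
   u=-\sum_{m=1}^\infty2^{-m}u_m\circ Q_m\in X^*.
\]
Then $u(e_\gamma)<0$ for every $\gamma$. If $f$ and $g$ attain their norms at $x$ and $y$, respectively, choose $\gamma=(m,a,b)$ with $\|x-a\|<\frac1{10}$ and $\|y-b\|<\frac1{10}$. By Lemma~\ref{lem:sign}, $(f+g)(e_\gamma)\ge0$. Hence $u\notin\NA(X)+\NA(X)$.

Now let $h\in X^*$. Since $\NA(X)$ is a cone, we may assume that $\|h\|\le\frac45$. Take any $f_3\in Y^*$ of norm one. In the Euclidean plane, every vector of length at most two is a sum of two unit vectors, so $h|_Y-f_3=f_1+f_2$ for some $f_1,f_2\in Y^*$ of norm one. Lemma~\ref{lem:three}, with $m=0$, extends these three functionals to $\varphi_1,\varphi_2,\varphi_3\in B_{X^*}$ with sum~$h$. Each $\varphi_j$ takes the value $1$ at a unit vector of $Y$, and therefore attains its norm.
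\end{proof}

\subsection{Proof of Theorem~\ref{ThC}}

\begin{proof}
We keep $X$, $A$, and $T_t$ from the proof of Theorem~\ref{ThA}; the space $X$ is now separable. Put $\eta=\frac1{100}$.

We first smooth the norm by the method of Debs, Godefroy, and Saint Raymond \cite{DGS}. Take an operator $S\colon\ell_2\to X$ with dense range and $\|S\|\le\eta$. As $S(B_{\ell_2})$ is weakly compact, the set $B_X+S(B_{\ell_2})$ is closed, and it is the unit ball of an equivalent norm $N_0$. The dual norm is $f\mapsto\|f\|+\|S^*f\|$. It is strictly convex because $S^*$ is injective, so $N_0$ is G\^ateaux smooth. If $h$ is the derivative of $N_0$ at a non-zero point, then $h$ attains its supremum on $B_X+S(B_{\ell_2})$, and hence on $B_X$. Moreover, $1=\|h\|+\|S^*h\|\le(1+\eta)\|h\|$. Thus
\begin{equation}\label{eq:h}
   h\in\NA(X),\qquad\|h\|\ge\tfrac{99}{100}.
\end{equation}

Next, write $Q_0=P_0$, choose injective contractions $J_m\colon Q_mX\to\ell_2$ for $m\ge0$, and set
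\[
   p(x)=\Big(\sum_{m=0}^\infty16^{-m}\|J_mQ_mx\|^2\Big)^{1/2}\qquad(x\in X).
\]
This is an inner-product norm on $X$ with $p(x)\le2\|x\|$, and $p(e_\gamma)\le4^{-m}$ for $\gamma\in\Gamma_m$. Therefore $N=N_0+\eta p$ is an equivalent, G\^ateaux smooth, strictly convex norm. Let $V$ be its unit ball.

Suppose that $f\ne0$ attains its supremum on $V$ at a point $z$. By smoothness, $f=\alpha(h+\eta q)$, where $\alpha>0$ and $h,q$ are the derivatives at $z$ of $N_0$ and $p$, respectively. In particular, $|q(v)|\le p(v)$ for all $v\in X$. By \eqref{eq:h}, the functional $h$ attains its original norm at some $x\in B_X$, and
\begin{equation}\label{eq:almost}
   \frac{f(x)}{\|f\|}\ge\frac{\|h\|-2\eta}{\|h\|+2\eta}\ge\frac{97}{101}>\frac9{10}.
\end{equation}
Lemma~\ref{lem:sign}, applied to $h$, shows that
\begin{equation}\label{eq:almost-sign}
   f(e_\gamma)\ge-\alpha4^{-m}
\end{equation}
whenever $\gamma=(m,a,b)\in\Gamma_m$ and $\min\{\|x-a\|,\|x-b\|\}<\frac1{10}$.

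Finally, suppose that $g$ with $\|g\|=1$ attains its supremum on both $T_sV$ and $T_tV$, where $s<t$. Apply the preceding paragraph to $f=T_s^*g$, obtaining $x$ and $\alpha$, and to $f=-T_t^*g$, obtaining $y$ and $\beta$. By \eqref{eq:almost},
\[
   g(x)=(T_s^*g)(x)-s\,g(Ax)\ge\tfrac9{10}\cdot\tfrac34-\tfrac14>\tfrac25 .
\]
Fix $a,b\in D$ with $\|x-a\|<\frac1{10}$ and $\|y-b\|<\frac1{10}$, so that $g(a)>\frac3{10}$. For all sufficiently large $m$ we have $(m,a,b)\in\Gamma_m$, and then \eqref{eq:difference} and \eqref{eq:almost-sign} give
\[
   \tfrac3{10}(t-s)2^{-m}\le(\alpha+\beta)4^{-m}.
\]
This fails for large $m$, and the proof is complete.
\end{proof}

\section{Open problems}

The description of the spaces that admit antiproximinal pairs remains open. Theorem~\ref{ThA} suggests the following more specific questions.

\begin{enumerate}
\item Can a weakly sequentially complete space, or even a Schur space, have an antiproximinal pair of norms? We do not know whether the space of Theorem~\ref{ThB} is weakly sequentially complete.
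\item Must a space with an antiproximinal pair contain the spaces $\ell_\infty^n$ uniformly?
\item Is there an example without $c_0$ whose dual is separable? The space of Theorem~\ref{ThB} is not such an example once $\ell_1$ is known to embed in it, and this happens for any fixed $a,b\in D$: the vectors $e_{(m,a,b)}$, $m$ large, span an isometric copy of $\ell_1$, because a functional that vanishes on $Y$ and on all the other vectors $e_\gamma$ vanishes at $a$ and $b$, and so satisfies \eqref{eq:rule}.
\item Can a strongly regular space have an antiproximinal pair? By \cite{BJM}, such a space would fail the convex point of continuity property.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AK} F.~Albiac and N.~J.~Kalton, \emph{Topics in Banach Space Theory}, Graduate Texts in Mathematics 233, Springer, New York, 2006.

\bibitem{Bal} V.~S.~Balaganski\u{\i}, Antiproximinal sets in spaces of continuous functions, \emph{Math. Notes} \textbf{60} (1996), 485--494.

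\bibitem{BP} C.~Bessaga and A.~Pe{\l}czy\'nski, On bases and unconditional convergence of series in Banach spaces, \emph{Studia Math.} \textbf{17} (1958), 151--164.

\bibitem{BJM} J.~M.~Borwein, M.~Jim\'enez-Sevilla, and J.~P.~Moreno, Antiproximinal norms in Banach spaces, \emph{J. Approx. Theory} \textbf{114} (2002), 57--69.

\bibitem{Bourgain} J.~Bourgain, On dentability and the Bishop--Phelps property, \emph{Israel J. Math.} \textbf{28} (1977), 265--271.

\bibitem{BD} J.~Bourgain and F.~Delbaen, A class of special $\mathcal L_\infty$ spaces, \emph{Acta Math.} \textbf{145} (1980), 155--176.

\bibitem{Cobzas} S.~Cobza\c{s}, Antiproximinal sets in Banach spaces, \emph{Acta Univ. Carolin. Math. Phys.} \textbf{40} (1999), no.~2, 43--52.

\bibitem{DGS} G.~Debs, G.~Godefroy, and J.~Saint Raymond, Topological properties of the set of norm-attaining linear functionals, \emph{Canad. J. Math.} \textbf{47} (1995), 318--329.

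\bibitem{ET} M.~Edelstein and A.~C.~Thompson, Some results on nearest points and support properties of convex sets in $c_0$, \emph{Pacific J. Math.} \textbf{40} (1972), 553--560.

\bibitem{Fonf} V.~P.~Fonf, On antiproximinal sets in spaces of continuous functions on compacta, \emph{Mat. Zametki} \textbf{33} (1983), 549--558.

\bibitem{James} R.~C.~James, Uniformly non-square Banach spaces, \emph{Ann. of Math. (2)} \textbf{80} (1964), 542--550.

\bibitem{KLMW} V.~Kadets, G.~L\'opez, M.~Mart\'{\i}n, and D.~Werner, Equivalent norms with an extremely nonlineable set of norm attaining functionals, \emph{J. Inst. Math. Jussieu} \textbf{19} (2020), 259--279; arXiv:1709.01756.

\bibitem{Klee} V.~Klee, Remarks on nearest points in normed linear spaces, in: \emph{Proceedings of the Colloquium on Convexity (Copenhagen, 1965)}, K{\o}benhavns Univ. Mat. Inst., Copenhagen, 1967, 168--176.

\end{thebibliography}

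\end{document}
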